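\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\PGL}{PGL}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Mikami's criterion]{A short proof of Mikami's criterion for cyclic coverings of the projective line by Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikami determined which curves $y^p-y=\sum_i \lambda_i/(x-a_i)$ over a complete discrete valuation field of characteristic $p$ become Mumford curves over a finite extension. We give a short proof of his theorem. Both implications come from asking which of the terms $\lambda_i/(x-a_i)$ take the form $w^p-w$ after completion at a valuation.
\end{abstract}
\maketitle

\section{Introduction}
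Let $(K,|\cdot|)$ be a complete discrete valuation field. The \textit{Mumford curves} over $K$ are the smooth projective curves of genus $\geq 2$ which admit an analytic uniformization $\Omega/\Gamma$, where $\Gamma\subset\PGL_2(K)$ is a Schottky group and $\Omega\subset\PP^1$ is the complement of its limit set \cite{Mum}. The problem of recognizing them among the cyclic coverings of $\PP^1$ was treated by van Steen \cite{Ste82}, \cite{Ste83}, by Bradley \cite{Bra} in characteristic zero, and by Mikami \cite{Mik} in positive characteristic.

Suppose from now on that $K$ has characteristic $p>0$. By \cite[Proposition 3.1]{Ste82}, a Mumford curve which is a cyclic covering of $\PP^1$ of degree $p$ has, over a finite extension of $K$, an equation
\begin{equation}\label{eq:X}
y^p-y=\sum_{i=1}^r\frac{\lambda_i}{x-a_i}
\end{equation}
with nonzero $\lambda_i$ and distinct $a_i$. Any such equation defines a geometrically connected smooth projective curve of genus $(p-1)(r-1)$; see \cite[Proposition 1.3]{Ste82}. Our purpose is to give a short proof of the following result.

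\begin{thm}[{Mikami \cite[Theorem 1.1]{Mik}}]\label{main}
Let $K$ be a complete discrete valuation field of characteristic $p>0$. Let $\lambda_1,\dots,\lambda_r\in K^\times$, let $a_1,\dots,a_r\in K$ be distinct, and suppose that $(p-1)(r-1)\geq2$. The smooth projective curve $X$ given by \eqref{eq:X} is a Mumford curve over some finite extension of $K$ if and only if
\[
|\lambda_i\lambda_j|<|a_i-a_j|^2\qquad\text{for all } i\neq j.
\]
\end{thm}

The only earlier proof of the full statement known to us is Mikami's. For sufficiency, he builds an affinoid covering of $\PP^1$ and computes the reduction of $X$ over each of its members. For necessity, he develops a method of van Steen \cite{Ste83}: he puts the generators of a discontinuous group in good position on the Bruhat--Tits tree, expands $x$ as an infinite product, and estimates its Taylor coefficients.

We replace both computations by one identity: after suitable constants are added to the $i$-th and $j$-th terms of \eqref{eq:X}, their product is $-\lambda_i\lambda_j/(a_i-a_j)^2$. If the inequalities hold, it follows that at any valuation all terms but one can be absorbed into $y$, and the equation that remains defines a rational curve. For the converse, we observe that each term \textit{separately} defines an unramified covering of $X$. On a Mumford curve these coverings split at every valuation. This lets us examine two terms and ignore all the others, and a single Gauss valuation then gives the inequality.

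The idea that locally only one term matters is Mikami's, and the shifted terms appear in \cite[Lemma 4.9]{Mik}. The identity also underlies the equation $(w_1^p-w_1)(w_2^p-w_2)=q$ of the Artin--Schreier--Mumford curves; see \cite{Sub}, \cite{CKK}. Our proof uses no result from these papers. Besides Mumford's theory, which we take in Berkovich's form, it relies on two general theorems on curves that \cite{Mik} does not use: the stable reduction theorem and the bound of the $p$-rank by the genus.

Section \ref{sec:basic} recalls these theorems and expresses what we need from them in terms of valuations. Section \ref{sec:facts} contains the identity and the unramified coverings. Sufficiency is proved in Section \ref{sec:if}, and necessity in Section \ref{sec:onlyif}.

\section{Basic properties of Mumford curves and their valuations}\label{sec:basic}
Let $k$ be the residue field of $K$, and let $C$ be the completion of an algebraic closure of $K$. Then $C$ is algebraically closed, with residue field $\overline{k}$. We write $\wp(w):=w^p-w$. This operator is $\FF_p$-linear, and $\wp(C)=C$.

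By a \textit{valuation} $v$ of a field $F\supset C$ we mean a non-archimedean absolute value $|\cdot|_v$ extending that of $C$. The completion is denoted by $F_v$; it has the same residue field as $F$. The residue field of a valuation of $C(t)$ is either $\overline{k}$ or a rational function field in one variable over $\overline{k}$ \cite[1.4.4]{Ber}. For the \textit{Gauss valuation}, given by $|\sum c_nt^n|_v=\max|c_n|$, it is $\overline{k}(\overline{t})$, where the residue $\overline{t}$ of $t$ is transcendental.

In this section, $X$ is any geometrically connected smooth projective curve of genus $g\geq2$ over $K$, and $F$ is the function field of $X_C$. A finite extension of $F$ is called \textit{unramified} if the corresponding covering of $X_C$ is \'etale. The valuations $v$ of $F$ are the points of the Berkovich space $X_C^{\mathrm{an}}$ outside $X(C)$, and the completed residue field $\mathcal{H}(v)$ at such a point is $F_v$. We use the following classical results.

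\begin{enumerate}
\item[(A)] Over a finite extension of $K$, the curve $X$ has a stable model \cite[Corollary 2.7]{DM}. The function field of each irreducible component of its geometric closed fiber is the residue field of a valuation of $F$ \cite[Proposition 2.4.4]{Ber}.
\item[(B)] Suppose that $X$ has a stable model such that the components of the geometric closed fiber are rational curves, and the nodes and their branches are $k$-rational. Then $X$ is a Mumford curve \cite[Theorem 4.20]{Mum}.
\item[(C)] A Schottky group $\Gamma$ is free. The complement $\Omega$ of its limit set in the Berkovich projective line over $C$ is connected, $\Gamma$ acts freely on $\Omega$, and $\Omega\to\Omega/\Gamma$ is a local isomorphism. The quotient is a smooth projective curve whose genus is the rank of $\Gamma$ and whose function field consists of the $\Gamma$-invariant meromorphic functions on $\Omega$. See \cite{GvdP}, \cite[Section 4.4]{Ber}, \cite[Part II]{PT}.
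\item[(D)] Up to isomorphism, $F$ has at most $(p^g-1)/(p-1)$ unramified cyclic extensions of degree $p$; that is, the $p$-rank of $X_C$ is at most $g$ \cite{HW}.
\end{enumerate}

The next two lemmas are well known in substance. The second rests on the count which shows that Mumford curves are ordinary; see \cite[Section 1]{CKK}, and see \cite{vdP} for abelian \'etale coverings of Mumford curves in general.

\begin{lem}\label{dense}
Suppose that, for every valuation $v$ of $F$, there is $w\in F_v$ such that $C(w)$ is dense in $F_v$. Then $X$ is a Mumford curve over a finite extension of $K$.
\end{lem}
\begin{proof}
The residue field of $F_v$ equals that of $C(w)$, so it is $\overline{k}$ or a rational function field. Hence all components of the geometric closed fiber in (A) are rational. After a further finite extension of $K$, the nodes and their branches are defined over the residue field, and (B) applies.
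\end{proof}

\begin{lem}\label{split}
Suppose that $X$ is a Mumford curve, and let $F'/F$ be an unramified cyclic extension of degree $p$. Then, for every valuation $v$ of $F$, the field $F'$ embeds into $F_v$ over $F$.
\end{lem}
\begin{proof}
Write $X_C^{\mathrm{an}}=\Omega/\Gamma$, and let $M$ be the field of meromorphic functions on $\Omega$, so that $F=M^\Gamma$. Since $\Gamma$ is free of rank $g$, it has $(p^g-1)/(p-1)$ normal subgroups $\Delta$ of index $p$. Each of them is a Schottky group with the same limit set as $\Gamma$. By (C), the map $\Omega/\Delta\to\Omega/\Gamma$ is a local isomorphism, and $M^\Delta/F$ is an unramified cyclic extension of degree $p$.

Two different subgroups $\Delta$ generate $\Gamma$, so the fields $M^\Delta$ are distinct. As they are Galois over $F$, they are pairwise non-isomorphic over $F$. By (D), we may therefore identify $F'$ with one of the fields $M^\Delta$. Choose a point $v'$ of $\Omega/\Delta$ above $v$. A local isomorphism preserves completed residue fields, so $F'\subset F'_{v'}=F_v$.
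\end{proof}

\section{Two facts about cyclic coverings of degree $p$ of the projective line}\label{sec:facts}
From now on, $X$ is the curve of Theorem \ref{main}. Put $E:=C(x)$ and $z_i:=\lambda_i/(x-a_i)$, so that
\[
F=E(y),\qquad \wp(y)=z_1+\dots+z_r.
\]
For a valuation $v$ of $F$, let $E_v$ be the closure of $E$ in $F_v$. Then $F_v=E_v(y)$ is a cyclic extension of $E_v$ of degree $1$ or $p$.

For $i\neq j$, put
\[
u_{ij}:=z_i+\frac{\lambda_i}{a_i-a_j}=\frac{\lambda_i}{a_i-a_j}\cdot\frac{x-a_j}{x-a_i}.
\]
The last expression shows that $E=C(u_{ij})$, and it gives the first fact:
\begin{equation}\label{eq:product}
u_{ij}\,u_{ji}=q_{ij},\qquad\text{where}\quad q_{ij}:=-\frac{\lambda_i\lambda_j}{(a_i-a_j)^2}.
\end{equation}
The inequalities in Theorem \ref{main} say that $|q_{ij}|<1$ for all $i\neq j$. The second fact is the following.

\begin{lem}\label{unramified}
If $w$ is a root of $\wp(w)=z_i$, then $F(w)/F$ is an unramified cyclic extension of degree $1$ or $p$.
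\end{lem}
\begin{proof}
An Artin--Schreier equation $\wp(w)=f$ defines a cyclic extension of degree $1$ or $p$, which is unramified wherever $f$ is regular. The function $z_i$ is regular except above $x=a_i$. Above $x=a_i$ we use the generator $y-w$ instead, since $\wp(y-w)=\sum_{j\neq i}z_j$ is regular there.
\end{proof}

\section{Proof of Theorem \ref{main} (part 1)}\label{sec:if}
Suppose that $|q_{ij}|<1$ for all $i\neq j$, and let $v$ be a valuation of $F$. The additive group $\wp(E_v)$ contains $C$. It also contains every $u\in E_v$ with $|u|_v<1$, because
\[
u=\wp\bigl(-u-u^p-u^{p^2}-\cdots\bigr).
\]
For $i\neq j$, the identity \eqref{eq:product} gives $|u_{ij}|_v<1$ or $|u_{ji}|_v<1$, so at least one of $z_i$ and $z_j$ lies in $\wp(E_v)$. Hence there is an index $m$ such that $z_i\in\wp(E_v)$ for all $i\neq m$.

Write $\sum_{i\neq m}z_i=\wp(h)$ with $h\in E_v$, and put $w:=y-h\in F_v$. Then
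\[
w^p-w=\frac{\lambda_m}{x-a_m},
\]
so $x\in C(w)$. The closure of $C(w)$ therefore contains $E_v$, and with it $y=w+h$. Thus $C(w)$ is dense in $F_v$. By Lemma \ref{dense}, $X$ is a Mumford curve over a finite extension of $K$.

\section{Proof of Theorem \ref{main} (part 2)}\label{sec:onlyif}
Suppose that $X$ is a Mumford curve over a finite extension of $K$. We may take this extension to be $K$, since $C$ does not change. Assume, for a contradiction, that one of the inequalities fails, say $|q_{12}|\geq1$. Choose $c\in C$ with $c^{2p}q_{12}=1$, so that $|c|\leq1$, and put $t:=c^pu_{12}$. Then $E=C(t)$, and \eqref{eq:product} gives $c^pu_{21}=t^{-1}$. Let $v$ be an extension to $F$ of the Gauss valuation of $C(t)$.

By Lemmas \ref{unramified} and \ref{split}, both $z_1$ and $z_2$ lie in $\wp(F_v)$. So do the constants, and hence there are $w_1,w_2\in F_v$ with
\[
\wp(w_1)=u_{12},\qquad \wp(w_2)=u_{21}.
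\]
A generator of the Galois group of $F_v/E_v$ translates each of $w_1$ and $w_2$ by an element of $\FF_p$. It therefore fixes $\alpha w_1+\beta w_2$ for some $(\alpha,\beta)\in\FF_p^2\setminus\{(0,0)\}$. The element $h:=c(\alpha w_1+\beta w_2)$ then lies in $E_v$ and satisfies
\[
h^p-c^{p-1}h=c^p(\alpha u_{12}+\beta u_{21})=\alpha t+\beta t^{-1}.
\]
We have $|h|_v\leq1$, since otherwise the left side would have absolute value $|h|_v^p>1$. Passing to the residue field $\overline{k}(\overline{t})$ of $E_v$, we obtain
\[
\overline{h}^{\,p}-\overline{c}^{\,p-1}\,\overline{h}=\alpha\overline{t}+\beta\overline{t}^{\,-1}.
\]
Every pole of the left side has order divisible by $p$, whereas the right side has a simple pole at $0$ or at $\infty$. This contradiction completes the proof of Theorem \ref{main}. \qed

\end{document}
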